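\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{Global well-posedness and optimal decay of the 1d compressible Navier--Stokes system with large rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the 1d compressible Navier--Stokes equations (cNSE) with rough initial data of arbitrary size. Liu--Yu and Wang--Yu--Zhang constructed global decaying solutions from data that are small in $L^1\cap BV$. Chen--Ha--Hu--Nguyen lowered the regularity of the velocity to $W^{2\gamma,1}$, $\gamma>0$, again for small data. We remove the smallness assumption and reach the end-point regularity. For the isentropic cNSE, we allow any specific volume with $\inf v_0>0$ and $v_0-1\in L^1\cap BV$, and any finite measure as velocity. For the polytropic ideal gas, we allow any velocity in $L^1\cap L^2$ and any temperature $\theta_0\ge0$ such that $\theta_0-1$ is a finite measure. The solution is unique, stays bounded in $L^1$, and decays at the rates of the heat kernel, which are optimal. The main tool is an $L^2$ decay lemma for large solutions of hyperbolic-parabolic systems.
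\end{abstract}

\section{Introduction}
We study the motion of a viscous gas on the real line. In the Lagrangian mass coordinate it is governed by
\begin{equation}\label{ns}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
&\Big(e+\frac{u^2}{2}\Big)_t+(pu)_x=\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x.
\end{aligned}\right.
\end{equation}
The letters $v,u,\theta,p,e$ stand for specific volume, velocity, temperature, pressure and internal energy, and the viscosity $\mu$ and heat conductivity $\kappa$ are positive constants. Our aim is to show that an integrable perturbation of a constant state spreads out like the heat kernel, even when it is large and discontinuous.

Global solutions with large data go back to Kanel' \cite{Kanel}, Kazhikhov--Shelukhin \cite{KS} and Kazhikhov \cite{Ka}. Large discontinuous data were treated by Hoff \cite{Hoff}, Zlotnik--Amosov \cite{ZA} and Jiang--Zlotnik \cite{JZ}, and Haspot \cite{Haspot} constructed weak solutions whose initial momentum is a measure. For large $H^1$ data, Jiang \cite{Jiang} bounded $v$ uniformly in time, and Li--Liang \cite{LiLiang} proved convergence to the constant state in $L^p$, $p>2$, without a rate. Decay rates are classical for small smooth data, see Kawashima \cite{Kawa} and Liu--Zeng \cite{LiuZeng}. Danchin \cite{Danchin} recently obtained them in the barotropic case for small data in critical Besov spaces, where $v_0$ is continuous. For large data on the line we know of no earlier proof of the optimal rate, even for smooth solutions. The obstacle is the lack of a uniform low-frequency bound, as noted in \cite{ZZ}.

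We treat two models. One is the isentropic gas,
\begin{equation}\label{isen}
v_t-u_x=0,\qquad u_t+(Av^{-\nu})_x=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad (v,u)|_{t=0}=(v_0,u_0),
\end{equation}
with $A,\nu>0$. The other is \eqref{ns} with $p=K\theta/v$ and $e=\cc\theta$, where $K,\cc>0$:
\begin{equation}\label{full}
\left\{\begin{aligned}
&v_t-u_x=0,\qquad u_t+\Big(\frac{K\theta}{v}\Big)_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
&\cc\theta_t+\frac{K\theta}{v}u_x-\frac{\mu u_x^2}{v}=\Big(\frac{\kappa\theta_x}{v}\Big)_x,\qquad (v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0).
\end{aligned}\right.
\end{equation}
A weak solution satisfies the equations and the initial conditions in the sense of distributions.

Liu--Yu \cite{LiuYu} solved \eqref{isen} with $1\le\nu<\mathrm e$ for perturbations small in $L^1\cap BV$. Wang--Yu--Zhang \cite{WYZ} did the same for \eqref{full}; see \cite{LWY} for reacting gases. Building on the local theory in \cite{CHN}, Chen--Ha--Hu--Nguyen \cite{CHHN} showed that it suffices to have
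\begin{equation}\label{old}
M=\|v_0-1\|_{L^1\cap BV}+\|u_0\|_{W^{2\gamma,1}}\ll1
\end{equation}
for some small $\gamma>0$. For \eqref{full}, one adds $\|u_0\|_{L^2}+\|\theta_0-1\|_{\dot W^{-2/3,6/5}\cap\dot W^{2\gamma-1,1}}$ to $M$, where $\dot W^{-\beta,p}=\partial_x\dot W^{1-\beta,p}$. Their estimate for the perturbation $U$ reads
\[
\|U(t)\|_{L^1\cap BV}+\sqrt{1+t}\,\|U(t)\|_{L^\infty}+\sqrt t\,\|(u_x,\theta_x)(t)\|_{L^\infty}\lesssim\Big(1+\frac1t\Big)M.
\]

We remove the smallness in \eqref{old}, take $\gamma=0$ for the velocity, and sharpen the estimate for both small and large $t$. Let $\mathcal M$ be the space of finite signed measures, and $\|f\|_{BV}=\|f_x\|_{\mathcal M}$. In both theorems the number $L\ge1$ is \emph{arbitrary}.

\begin{theorem}\label{thm1}
Let $\nu>0$, and suppose that
\[
\inf v_0\ge 1/L,\qquad M_1:=\|v_0-1\|_{L^1\cap BV}+\|u_0\|_{\mathcal M}\le L.
\]
Then \eqref{isen} has a global weak solution with $1/C\le v\le C$ and
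\begin{equation}\label{est1}
\|(v-1,u)(t)\|_{L^1}+\sqrt{1+t}\,\|v(t)\|_{BV}+\sqrt t\,\|u(t)\|_{BV}+t\|u_x(t)\|_{L^\infty}\le CM_1,\quad\forall t>0,
\end{equation}
where $C=C(L,\mu,A,\nu)$. It is unique among weak solutions with $\log v\in L^\infty$, $u\in L^2$ and $u_x\in L^1$ on $(0,T)\times\R$ for every $T$.
\end{theorem}

To measure the initial temperature we use, for $\gamma\in(0,\frac12]$, the Besov-type norm
\[
\|h\|_{\mathcal B_\gamma}=\sup_{0<r\le1}r^{1-2\gamma}\inf\big\{\|f\|_{L^1}+r^{-1}\|g\|_{L^1}:\ h=f+g_x\big\}.
\]

\begin{theorem}\label{thm2}
Let $\gamma\in(0,\frac12]$, and suppose that $\inf v_0\ge1/L$, $\theta_0\ge0$ and
\[
M_2:=\|v_0-1\|_{L^1\cap BV}+\|u_0\|_{L^1\cap L^2}+\|\theta_0-1\|_{H^{-1}\cap\mathcal B_\gamma}\le L.
\]
Then \eqref{full} has a global weak solution with $1/C\le v\le C$ that satisfies \eqref{est1} with $M_2$ in place of $M_1$, and
\begin{gather}
\|\theta(t)-1\|_{L^1}+\sqrt t\,\|\theta(t)\|_{BV}+t\|\theta_x(t)\|_{L^\infty}\le C(1+t^{\gamma-\frac12})M_2,\quad\forall t>0,\label{est2}\\
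\|(u_x,\theta-1)\|_{L^2((0,1)\times\R)}+\sup_{0<t\le1}\big(\|u\|_{L^2}+t^{\frac34}\|(u_x,\theta-1)\|_{L^\infty}+t\|\theta_x\|_{L^2}\big)\le CM_2,\label{est3}
\end{gather}
where $C=C(L,\gamma,\mu,\kappa,K,\cc)$. It is the only weak solution that obeys these bounds with some constant. The condition $\theta_0\ge0$ can be dropped if $M_2\le\eps_0(\gamma,\mu,\kappa,K,\cc)$.
\end{theorem}

Let us comment on the data. Sending $t\to0$ in \eqref{est1} shows that the hypotheses of Theorem \ref{thm1} are necessary for its conclusion. Splitting $h$ into its mollification at scale $r$ and a remainder gives $\mathcal M\subset\mathcal B_{1/2}$, and $\dot W^{2\gamma-1,1}\subset\mathcal B_\gamma$ for $\gamma<\frac12$. Sobolev embedding gives $\mathcal M\subset H^{-1}$ and $\dot W^{-2/3,6/5}\subset H^{-1}$. Hence the two theorems cover all the data in \cite{LiuYu,WYZ,CHHN}. The principal case of Theorem \ref{thm2} is $\gamma=\frac12$, where the excess momentum, kinetic energy and heat need only have finite total variation. Since $\|f\|_{L^\infty}\le\|f\|_{BV}$ for $f\in L^1$, the perturbation decays like $t^{-\frac12(1-\frac1p)}$ in every $L^p$. The large-time rates cannot be improved, see Remark \ref{sharp}.

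The main difficulty concerns large times. One cannot wait until the small-data theory applies, because the integrals of the conserved quantities prevent the $L^1$ norm from becoming small. At low frequencies the system behaves like
\[
\partial_tw_i+\lambda_i\partial_xw_i-\mu_i\partial_x^2w_i=\partial_xQ_i(w),
\]
with distinct speeds $\lambda_i$ and quadratic $Q_i$, and this nonlinearity is critical for $L^1$ data. We handle its three kinds of terms separately.
\begin{itemize}
\item The products $w_jw_k$, $j\ne k$, are square integrable in space-time. This follows from an interaction functional of the type used by Glimm \cite{Glimm} and Bianchini--Bressan \cite{BB}, applied to the energy densities $w_j^2$.
\item The squares $w_j^2$, $j\neq i$, disappear when multiples of $\int_{-\infty}^xw_j^2$ are added to the primitive of $w_i$. These corrections are bounded by the energy.
\item The square $w_i^2$ is removed by the Cole--Hopf transformation \cite{Hopf}. This needs a uniform bound on the primitive, which comes from the same corrections, taken with large coefficients, and the maximum principle.
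\end{itemize}
None of these steps requires smallness.

Section \ref{sec2} contains this argument (Lemma \ref{main}) and the estimates shared by the two systems. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Main lemma and its proof}\label{sec2}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\|\cdot\|_*$ for that of $L^1(\R)+L^2(\R)$, $L^2_{T,x}=L^2((0,T)\times\R)$, and $\jb t=1+t$. We always assume $0<M\le L$. The constants $c,C$ and those implicit in $\lesssim$ and $\sim$ depend only on $L$, $\gamma$ and the coefficients of the system. If $f\in L^2$ and $f_x=g_1+g_2$, integration of $(f^2)_x$ gives
\begin{equation}\label{GN}
\|f\|_\infty\lesssim\|g_1\|_1+\|f\|_2^{1/2}\|g_2\|_2^{1/2}.
\end{equation}
Fix $0\le k\in C_c^\infty(-1,1)$ with $\int k=1$, and an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

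Let $a(t,x)$ be measurable with $1/L\le a\le L$, and let $P(t,s)$ be the solution operator of $f_t=(af_x)_x$. It is a contraction on every $L^p$. By Aronson's theorem \cite{Aronson}, its kernel satisfies
\begin{equation}\label{aron}
\tau^{-\frac12}e^{-C|x-y|^2/\tau}\lesssim\mathbf K(t,x;s,y)\lesssim\tau^{-\frac12}e^{-c|x-y|^2/\tau},\qquad\tau=t-s.
\end{equation}
Derivative bounds for $\mathbf K$ were obtained in \cite{LiuYu} for coefficients of small variation. The next lemma needs no regularity in $x$.

\begin{lemma}\label{heat}
Suppose also that $\int_0^T\|a_t\|_\infty dt\le L$. For $0\le s<t\le T$, $i,j\in\{0,1\}$ and $1\le p_1\le p_2\le\infty$,
\begin{equation}\label{P1}
\|\partial_x^iP(t,s)\partial_x^jg\|_{p_2}\lesssim(t-s)^{-\frac12(i+j+\frac1{p_1}-\frac1{p_2})}\|g\|_{p_1},\qquad\|P(\cdot,0)g_x\|_{L^2_{T,x}}\lesssim\|g\|_2.
\end{equation}
Moreover, a smooth decaying solution of $g_t-(ag)_{xx}=F_x+\beta$ satisfies
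\begin{equation}\label{P2}
\|g(t)\|_\infty\lesssim\|g(s)\|_\infty+\int_s^t\big((t-r)^{-\frac34}\|F(r)\|_2+\|\beta(r)\|_\infty\big)dr.
\end{equation}
\end{lemma}
\begin{proof}
By mollification we may take $a$ smooth. Let $f_t=(af_x)_x$ and $|f|\le1$ in a unit parabolic cylinder. Then $h=af_x$ solves $(h/a)_t=h_{xx}$. The Caccioppoli inequalities for $f$ and then for $h$ bound $h$ and $h_x$ in $L^2$ on a smaller cylinder; the term containing $a_t$ is handled by Gronwall's inequality. So the product $\phi$ of $h$ with a cutoff satisfies
\[
\phi_t-a\phi_{xx}=(a_t/a)\phi+S,\qquad\|S\|_{L^2_{t,x}}\lesssim1.
\]
The inverse of $\partial_t-a\partial_x^2$ maps $L^2_{t,x}$ to $L^\infty_tH^1_x$ (multiply by $\phi_{xx}$), and $L^1_tL^\infty_x$ to $L^\infty_{t,x}$ (maximum principle). Gronwall's inequality now gives $|\phi|\lesssim1$.

The hypotheses on $a$ are invariant under parabolic scaling. Hence \eqref{aron} yields $|\partial_x\mathbf K|\lesssim\tau^{-1}e^{-c|x-y|^2/\tau}$, and time reversal gives the same for $\partial_y\mathbf K$. With $P(t,s)=P(t,\frac{t+s}2)P(\frac{t+s}2,s)$, this proves the first bound in \eqref{P1}. For the second, write $P(t,0)g_x=\phi_x$, where $\phi_t=a\phi_{xx}$ and $\phi(0)=g$, and multiply by $\phi/a$.

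Finally, $g_1=\int_s^t\partial_xP(t,r)F(r)dr$ is estimated by \eqref{P1}, and $h=a(g-g_1)$ solves $h_t-ah_{xx}=(a_t/a)h+a\beta$. The maximum principle gives \eqref{P2}.
\end{proof}

\subsection{Decay without smallness}
Let $\bA$ be a real square matrix with simple real eigenvalues $\lambda_j$. Let $\bB$ be a real matrix whose diagonal entries $\mu_j$ in an eigenbasis of $\bA$ are positive, and let $Q$ be a vector of quadratic forms. Here is the main lemma.

\begin{lemma}\label{main}
Let $U$ be a smooth solution, rapidly decreasing in $x$, of
\begin{equation}\label{sys}
U_t+\bA U_x-\bB U_{xx}=(Q(U)+R)_x,\qquad t\ge0.
\end{equation}
Suppose that $\|U(t)\|_2\le L\|U(s)\|_2$ for $s\le t$, and that for some functions $m(t)$ and $r(t,x)$,
\[
|R|\le L|U|^3+r|U|,\qquad\|U_x(t)\|_*+\|r(t)\|_2\le m(t),\qquad\|U(0)\|_{L^1\cap L^2}+\|m\|_{(L^2\cap L^\infty)(0,\infty)}\le M.
\]
Then $\|U(t)\|_2\lesssim M\jb t^{-1/4}$.
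\end{lemma}
\begin{proof}
We work in the eigenbasis of $\bA$.

\emph{Step 1: diagonal viscosity.} As in the small-data theory \cite{Kawa,LiuZeng}, we first pass to $\mathbf D=\operatorname{diag}(\mu_j)$. Put $\LL_j=\partial_t+\lambda_j\partial_x-\mu_j\partial_x^2$, $\LL=\operatorname{diag}(\LL_j)$ and $V=k*U$. Let $\mathbf E_{ij}=\bB_{ij}/(\lambda_j-\lambda_i)$ for $i\ne j$, and $\mathbf E_{ii}=0$. Since $\bA\mathbf E-\mathbf E\bA+\bB=\mathbf D$,
\[
\LL(V+\mathbf EV_x)=(\mathbf E\bB-\mathbf{DE})V_{xxx}+\partial_x\tilde k*(Q(U)+R),\qquad\tilde k=k\,\mathrm{Id}+k'\mathbf E.
\]
Let $\LL\Gamma=(\mathbf E\bB-\mathbf{DE})V_{xx}$ with $\Gamma(0)=0$, and set $w=V+\mathbf EV_x-\Gamma_x$. As $\|V_x\|_{H^3}\lesssim m$, the energy estimate gives
\[
\sup_t\|\Gamma\|_{H^3}^2+\int_0^\infty\|\Gamma_x\|_{H^3}^2dt\lesssim M^2.
\]
We may therefore add $\|\Gamma_x\|_{H^2}$ to $m$. The difference $U-V$ is the convolution of $U_x$ with a bounded, compactly supported function. Using also \eqref{GN}, we get
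\begin{equation}\label{wm}
\|U-w\|_{L^2\cap L^\infty}+\|w_x\|_{L^2\cap L^\infty}+\|(U,w)\|_\infty^2\lesssim m.
\end{equation}
Put $E(t)=\|(U,w)(t)\|_2$, so that $E\lesssim M$. Plancherel's theorem gives $\|\Gamma_x(t)\|_2\lesssim\int_0^t\jb{t-s}^{-3/2}\|U(s)\|_2ds$, whence
\begin{equation}\label{EU}
\jb t^{1/4}E(t)\lesssim\sup_{s\le t}\jb s^{1/4}\|U(s)\|_2.
\end{equation}
Because $\int\tilde k=\mathrm{Id}$, we have $\LL w=(Q(w)+S)_x$ with
\[
S(x)=\int\tilde k(x-y)\big[Q(U(y))-Q(w(x))+R(y)\big]dy.
\]
For $|x-y|\le1$, \eqref{wm} gives $|U(y)-w(x)|\lesssim m$. Thus $|S(x)|\lesssim m(|w(x)|+\|U\|_{L^2(x-1,x+1)})$, and
\begin{equation}\label{S}
|S|\lesssim m|w|+m^2,\qquad\|S\|_2\lesssim mE.
\end{equation}

\emph{Step 2: transversal interactions.} Write $Q_j=\sum_lb_{jl}w_l^2+T_j$, where $T_j$ is a linear combination of products $w_kw_l$ with $k\ne l$. Put $\rho(t)=\sum_{k\ne l}\|w_kw_l\|_2$. Multiply the $j$-th equation by $2w_j$, and use $w_{j,x}w_j^2=(w_j^3/3)_x$ and $w_{j,x}w_l^2=(w_jw_l^2)_x-2w_jw_lw_{l,x}$ for $l\neq j$. This gives
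\begin{equation}\label{loc}
(\partial_t+\lambda_j\partial_x)w_j^2=\partial_xH_j+h_j,
\end{equation}
where
\begin{align*}
H_j&=2w_j(\mu_jw_{j,x}+T_j+S_j)+\tfrac43b_{jj}w_j^3,\\
h_j&=-2w_{j,x}(\mu_jw_{j,x}+T_j+S_j)+4\sum_{l\ne j}b_{jl}w_jw_lw_{l,x}.
\end{align*}
By \eqref{wm} and \eqref{S}, $|H_j|\lesssim m|w_j|$ and $\|h_j\|_1\lesssim m(m+\rho)$.

Let $I_j=\int_{-\infty}^xw_j^2$. It follows from \eqref{loc} that
\[
\frac d{dt}\int I_jw_l^2+(\lambda_j-\lambda_l)\int w_j^2w_l^2=\int(w_l^2H_j-w_j^2H_l)+O\big(E^2m(m+\rho)\big).
\]
For $j\ne l$, the integral on the right is $O(mE\rho)$. Summing over the pairs with $\lambda_j>\lambda_l$ and using Young's inequality, we obtain
\begin{equation}\label{inter}
\int_s^t\rho^2\lesssim E(s)^4+\int_s^tE^2m^2.
\end{equation}
In particular $g:=m^2+\rho^2$ satisfies $\int_0^\infty g\lesssim M^2$. Integration of \eqref{loc} in $x$ also gives $\frac d{dt}\|w\|_2^2+c\|w_x\|_2^2\lesssim\rho^2+E^2m^2$. Hence
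\begin{equation}\label{wx}
\int_s^t\|w_x\|_2^2\lesssim\sup_{[s,t]}E^2.
\end{equation}

\emph{Step 3: the primitives are bounded.} Fix $i$ and put $W_i=\int_{-\infty}^xw_i$. For constants $c_j$ to be chosen, let
\[
W=W_i+\sum_{j\ne i}\frac{c_j}{\lambda_i-\lambda_j}I_j,\qquad J=\sum_{j\ne i}\frac{c_j}{\lambda_i-\lambda_j}\int_{-\infty}^xh_j.
\]
Then $\|(W-W_i)_x\|_1+\|W_x(0)\|_1\lesssim M$ and $\|J\|_\infty\le\|J_x\|_1\lesssim g$. By \eqref{loc} and \eqref{wm},
\begin{equation}\label{W}
\LL_iW=Q_i(w)+\sum_{j\ne i}c_jw_j^2+S_i+J+O(m|w|),\qquad w_i^2=W_x^2+O(m|w|).
\end{equation}
Choose $c_*$ with $|Q_i(w)|\le(c_*-1)|w|^2$, and take every $c_j=-c_*$. Then
\[
\LL_iW\le c_*W_x^2-|w|^2+C(m|w|+g)\le c_*W_x^2+C'g.
\]
So $\exp\big(\frac{c_*}{\mu_i}(W-C'\int_0^tg)\big)$ is a subsolution for $\LL_i$, bounded on bounded time intervals. The maximum principle gives $W\le C$, hence $W_i\le C$. The choice $c_j=c_*$ gives the lower bound in the same way. Thus $|W_i|\lesssim1$ for all $t$ and $x$.

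\emph{Step 4: the Cole--Hopf transformation.} Now take $c_j=-b_{ij}$. By Step 3 we still have $|W|\lesssim1$, and \eqref{W} becomes
\[
\LL_iW=b_{ii}W_x^2+F+J,\qquad\|F\|_2\lesssim\rho+mE.
\]
Let $Z=\Phi(W)$, where $\Phi'(y)=\exp(b_{ii}y/\mu_i)$. Then $\LL_iZ=\Phi'(W)(F+J)$.

For $\ell>0$ write $\Delta_\ell f=f(\cdot+\ell)-f$, and recall that $\|\Delta_\ell f\|_2\le\ell^{1/2}\|f_x\|_1$. Since $W$ is bounded, $|\Delta_\ell Z|\sim|\Delta_\ell W|$, and so
\[
\|\LL_i\Delta_\ell Z\|_2\lesssim\rho+mE+g\big(\ell^{1/2}+\|\Delta_\ell Z\|_2\big).
\]
The heat flow contracts $L^2$, so Gronwall's inequality gives
\[
\|\Delta_\ell W_i(t)\|_2\lesssim M\ell^{1/2}+\int_0^t(\rho+mE).
\]
As $\ell^{-1}\Delta_\ell W_i$ is the mean of $w_i$ over $[x,x+\ell]$, we conclude that
\begin{equation}\label{key}
\|w(t)\|_2\lesssim M\ell^{-1/2}+\ell^{-1}\int_0^t(\rho+mE)+\ell\|w_x(t)\|_2,\qquad\forall\ell>0.
\end{equation}

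\emph{Step 5: iteration in time.} For $n\ge0$ set
\[
\mathcal J_n=[2^n-1,2^{n+1}-1],\qquad\eps_n^2=\int_{\mathcal J_n}g,\qquad X_n=\sup_{t\le2^{n+1}-1}\jb t^{1/4}\|U(t)\|_2.
\]
Then $\sum\eps_n^2\lesssim1$, and $E_n:=\sup_{\mathcal J_n}E\lesssim2^{-n/4}X_n$ by \eqref{EU}. From \eqref{inter},
\[
\|\rho+mE\|_{L^2(\mathcal J_n)}\lesssim\min(\eps_n,E_n^2)+\eps_nE_n\lesssim\eps_n^{1/2}E_n.
\]
On $\mathcal J_{n+1}$, the norm $\|U\|_2$ is at most $L$ times its mean over $\mathcal J_n$. The mean of $\|U-w\|_2$ over $\mathcal J_n$ is $O(2^{-n/2}M)$. We average \eqref{key} over $\mathcal J_n$ with $\ell=\delta2^{n/2}$, $\delta\in(0,1)$, and use \eqref{wx}:
\[
2^{n/4}\sup_{\mathcal J_{n+1}}\|U\|_2\lesssim\delta^{-1/2}M+\delta X_n+\delta^{-1}\sum_{j\le n}2^{-(n-j)/4}\eps_j^{1/2}X_j.
\]
Since $\eps_j^{1/2}\le\delta^2+\delta^{-6}\eps_j^2$, $X_0\lesssim M$, and $X_n$ is nondecreasing, it follows that
\[
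X_{n+1}\le C\delta^{-1/2}M+C\delta X_{n+1}+C\delta^{-7}\sum_{j\le n}\eps_j^2X_j.
\]
Fix $\delta$ with $C\delta\le\frac12$. The discrete Gronwall inequality gives $\sup_nX_n\lesssim M$.
\end{proof}

\subsection{Estimates common to the two systems}
After rescaling $t,x,u$ we may assume $\mu=A\nu=K=1$. We write $p=\theta v^{-\nu}/\nu$ in both cases. For \eqref{full}, $\nu=1$. For \eqref{isen}, $\theta\equiv1$, and the temperature equation is omitted together with every term that comes from it. Put
\[
\pi=p-1/\nu,\qquad\sigma=u_x/v-\pi,\qquad q=\kappa\theta_x/v,\qquad f=(\sigma-1)u_x,\qquad\zeta=v_x/v.
\]
Here $\sigma$ is the effective viscous flux \cite{Hoff}. The equations give
\begin{gather}
(\log v)_t=\sigma+\pi,\qquad u_t=\sigma_x,\qquad\cc\theta_t=q_x+f,\label{eqs}\\
(\zeta-u)_t=\pi_x=-\nu p\zeta+\theta_x/v.\label{zeta}
\end{gather}

By a smooth solution we mean one with $v>0$ and $(v-1,u,\theta-1)$ in the Schwartz class, locally uniformly in time. For $C_c^\infty$ perturbations with $v_0>0$, the standard energy method gives such a solution on a maximal time interval, whatever the sign of $\theta_0$. The solution continues as long as
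\begin{equation}\label{cont}
\|(\log v,u,\theta,u_x,\theta_x)\|_\infty
\end{equation}
stays bounded. Indeed, \eqref{zeta} then bounds $v_x$, and Lipschitz bounds propagate all weighted Sobolev norms by the Moser inequalities.

Positivity of $\theta$ is preserved, because $f\ge-\theta u_x/v$. When $\theta>0$ we have the entropy identity
\begin{equation}\label{ent}
\mathcal H'+\int\Big(\frac{u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)=0,\qquad\mathcal H=\int\Big(\frac{u^2}2+\int_1^v\frac{1-z^{-\nu}}\nu dz+\cc(\theta-1-\log\theta)\Big).
\end{equation}
The next three lemmas concern smooth solutions. The first rests on the representation formula of \cite{KS,Ka}, in the localized form used by Jiang \cite{Jiang}. We give the proof because the constant must not depend on derivatives of the data.

\begin{lemma}\label{vol}
If $\theta(0)>0$ and $\mathcal H(0)+\|\log v(0)\|_\infty\le L$, then $\|\log v(t)\|_\infty\lesssim1$ as long as the solution exists.
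\end{lemma}
\begin{proof}
By \eqref{ent} and Jensen's inequality, there is $\ell\sim1$ such that the means of $v$ and $\theta$ over any interval $I$ of length $\ell$ lie in $[\frac12,2]$. Let $\omega(t)$ be the mean of $u_x/v-p$ over $I$. The $x$-derivative of $\int_0^t(u_x/v-p)$ is $u(t)-u(0)$, which is bounded in $L^2$. Hence for $x\in I$,
\[
\log v(t,x)=\int_0^t\big(p(s,x)+\omega(s)\big)ds+\beta(t,x),\qquad|\beta|\lesssim1.
\]
The function $y=(ve^{-\beta})^\nu$ solves $y_t=\nu\omega y+\theta e^{-\nu\beta}$ with $y(0)=1$. Therefore
\begin{equation}\label{rep}
v(t,x)^\nu\sim\Omega(0)+\int_0^t\Omega(s)\theta(s,x)ds,\qquad\Omega(s)=\exp\Big(\nu\int_s^t\omega\Big).
\end{equation}
For \eqref{isen}, the right side does not depend on $x\in I$. So $v$ is comparable to its mean, and we are done.

For \eqref{full}, averaging \eqref{rep} over $I$ gives $\Omega(0)+\int_0^t\Omega\sim1$. Also $\Omega\lesssim1$, since $p>0$, $u_x/v=(\log v)_t$ and $\int_I|\log v|\lesssim1$. Let $\mathcal V=\int\theta_x^2/(v\theta^2)$, so that $\int\mathcal V\,dt\lesssim1$. The Cauchy--Schwarz inequality, applied to $(\sqrt\theta)_x$ and to $(\log\theta)_x$, gives
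\[
\max_I\theta\lesssim1+\mathcal V\max_Iv,\qquad\min_I\theta\ge\tfrac12e^{-C\sqrt{\mathcal V}}.
\]
The first bound and \eqref{rep} give $\max_Iv(t)\lesssim1+\int_0^t\mathcal V\max_Iv$, so $v\lesssim1$. The times where $\mathcal V>\Lambda$ contribute $O(1/\Lambda)$ to $\int_0^t\Omega$. For a large fixed $\Lambda$, the second bound and \eqref{rep} thus give $v\gtrsim1$.
\end{proof}

\begin{lemma}\label{flux}
Let $0<h\le1$. Suppose that $\|\log v\|_\infty\le L$ on $[t-2h,t]$, and that
\[
\Lambda^2:=\int_{t-2h}^t\|(u_x,v-1,\theta-1)\|_2^2\le Lh^{-1/2}.
\]
Then
\begin{gather}
\|(u_x,\sigma)(t)\|_2\lesssim\Lambda h^{-1/2},\qquad\int_{t-h}^t\|(\sigma,\theta-1)\|_\infty\lesssim\Lambda h^{1/4},\label{fl1}\\
\|\sigma(t)\|_\infty\lesssim\Lambda h^{-3/4}+\sup_{[t-h,t]}\big(\|v-1\|_\infty+h^{1/4}\|\theta_x\|_2\big).\label{fl2}
\end{gather}
\end{lemma}
\begin{proof}
Differentiation of $v\sigma=u_x-v\pi$ gives
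\begin{equation}\label{sig}
(v\sigma)_t-\sigma_{xx}=-q_x/\cc+\beta,\qquad|\beta|\lesssim(1+|\sigma|)|u_x|.
\end{equation}
Let $Y=\int(v\sigma^2+(v-1)^2+C_0(\theta-1)^2)$ and $Z=\|(\sigma_x,\theta_x)\|_2^2$. Then $Y\sim\|(u_x,v-1,\theta-1)\|_2^2$ and $\|(\sigma,\theta-1)\|_\infty\lesssim(YZ)^{1/4}$. Test \eqref{sig} with $\sigma$ and the temperature equation with $\theta-1$. For $C_0$ large we obtain
\[
Y'+2cZ\lesssim(1+\|(\sigma,\theta-1)\|_\infty)Y,\qquad\text{hence}\qquad Y'+cZ\lesssim(1+Y^{2/3})Y.
\]
By H\"older's inequality, $\int_{t-2h}^tY^{2/3}\lesssim h^{1/3}\Lambda^{4/3}\lesssim1$. Apply Gronwall's inequality from a time in $[t-2h,t-h]$ at which $Y\lesssim\Lambda^2/h$. It gives $\sup_{[t-h,t]}Y+\int_{t-h}^tZ\lesssim\Lambda^2/h$, which implies \eqref{fl1}.

Consequently $\int_{t-h}^t\|u_x\|_\infty\lesssim\Lambda h^{1/4}+\sup\|v-1\|_\infty\lesssim1$. So \eqref{P2} applies to \eqref{sig} with $a=1/v$. With Gronwall's inequality it yields, for $s\in[t-h,t]$,
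\[
\|\sigma(t)\|_\infty\lesssim\|\sigma(s)\|_\infty+h^{1/4}\sup_{[t-h,t]}\|\theta_x\|_2+\int_{t-h}^t\|u_x\|_\infty.
\]
Averaging in $s$ proves \eqref{fl2}.
\end{proof}

The last lemma turns uniform bounds into sharp decay.

\begin{lemma}\label{long}
Let $h\in[1/L,1]$. Suppose that a smooth solution on $[-h,\infty)$ satisfies
\[
\sup_{-h\le t\le0}\|(v-1,u,\theta-1)\|_{W^{1,1}}\le M,\qquad\sup_{t\ge-h}\|(\log v,\log\theta,u,u_x,\theta_x)\|_\infty\le L.
\]
Then for $t\ge0$,
\[
\|(v-1,u,\theta-1)\|_1+\jb t^{1/2}\|(v_x,u_x,\theta_x)\|_1+\jb t\|(u_x,\theta_x)\|_\infty\lesssim M.
\]
\end{lemma}
\begin{proof}
Put $\vartheta=\theta-1+u^2/(2\cc)$, $U=(v-1,u,\vartheta)$ and $\Theta=(U,u_x,\vartheta_x)$. For \eqref{isen}, $\vartheta$ is omitted. Since $u$ is bounded, we may prove the estimate with $\vartheta$ in place of $\theta-1$. We have
\begin{equation}\label{lin}
U_t+\bA U_x-\bB U_{xx}=N_x,\qquad\bA=\begin{pmatrix}0&-1&0\\-1&0&1\\0&1/\cc&0\end{pmatrix},\quad\bB=\operatorname{diag}(0,1,\kappa/\cc),
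\end{equation}
where
\[
N=\big(0,\ \sigma-u_x-(v-1)+\vartheta,\ (q-\kappa\vartheta_x+\sigma u)/\cc\big).
\]
For \eqref{isen} only the first two rows and columns are kept. Taylor's formula gives, with $Q$ quadratic,
\begin{equation}\label{N}
N=Q(U)+O\big(|U|^3+|U||(u_x,\theta_x)|\big),\qquad|N|\lesssim|\Theta|^2,\qquad|N_x|\lesssim|\Theta||\Theta_x|.
\end{equation}
Both matrices are symmetric for the scalar product with weights $(1,1,\cc)$. The eigenvalues of $\bA$ are $0,\pm\sqrt{1+1/\cc}$, or $\pm1$ for \eqref{isen}. No eigenvector of $\bA$ lies in $\ker\bB$, so all $\mu_j>0$.

\emph{Step 1: dissipation.} Let $d(t)=\|(u_x,\theta_x)\|_2+\|v_x\|_*$. By \eqref{ent},
\begin{equation}\label{en}
\|U(t)\|_2^2+\int_t^\infty\|(u_x,\theta_x)\|_2^2\lesssim\|U(s)\|_2^2\lesssim M^2,\qquad-h\le s\le t.
\end{equation}
For $t\ge0$ split $\zeta=\zeta_1+\zeta_2$ with $\zeta_1=\zeta(0)\exp(-\nu\int_0^tp)$. By \eqref{zeta},
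\begin{equation}\label{z2}
\|\zeta_1\|_1\lesssim Me^{-ct},\qquad(\partial_t+\nu p)\zeta_2=u_t+\theta_x/v,\qquad\zeta_2(0)=0.
\end{equation}
Following Kanel' \cite{Kanel}, we multiply by $\zeta_2$ and use $\zeta_t=(u_x/v)_x$:
\[
\frac d{dt}\int\Big(\frac{\zeta_2^2}2-u\zeta_2\Big)+\int\nu p\zeta_2^2=\int\Big(\frac{\zeta_2\theta_x+u_x^2}v-\nu pu\zeta_1\Big).
\]
As $\|u\|_\infty\lesssim M+\|u_x\|_2$, we get $\sup_t\|\zeta_2\|_2^2+\int_0^\infty\|\zeta_2\|_2^2\lesssim M^2$. Hence $\int_{-h}^\infty d^2\lesssim M^2$.

\emph{Step 2: smoothing.} Let
\[
E_1=\int\frac{u_x^2+\kappa\theta_x^2}v,\qquad E_2=\int(u_t^2+\cc\theta_t^2),\qquad E_3=\int(u_{tx}^2+\theta_{tx}^2).
\]
Test the equations of $u$ and $\theta$ with $u_t$ and $\theta_t$. Since $\|\pi_x\|_*+\|f\|_2\lesssim d$,
\[
E_1'+E_2\lesssim d^2+d(E_2E_3)^{1/4}.
\]
Next, $\sigma_t-u_{tx}/v$ and $q_t-\kappa\theta_{tx}/v$ are $O(|u_x|+|\theta_t|)$, and $f_t=O(|u_{tx}|+|u_x|+|\theta_t|)$. The time-differentiated equations thus give $E_2'+cE_3\lesssim E_2+d^2$.

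Fix $t\ge0$, and put $\tau=s-t+h$ for $s\in[t-h,t]$. We have $\tau(E_2E_3)^{1/4}\le(\tau E_2)^{1/4}(\tau^2E_3)^{1/4}$. For a small fixed $\eps$, Young's inequality therefore gives $\frac d{ds}(\tau E_1+\eps\tau^2E_2)\lesssim d^2$. Hence
\begin{equation}\label{sm}
\|(u_x,\theta_x,u_t,\theta_t)(t)\|_2\lesssim\|d\|_{L^2(t-h,t)}.
\end{equation}
In particular $d\lesssim M$ for $t\ge0$. Solving the equations for $u_{xx}$ and $\theta_{xx}$, we also find
\begin{equation}\label{Th}
|\Theta_x|\lesssim|(u_t,\theta_t,U_x)|,\qquad\|\Theta_x(t)\|_*\lesssim d(t)+\|d\|_{L^2(t-h,t)}.
\end{equation}

\emph{Step 3: $L^2$ decay.} Lemma \ref{main} applies with $m=Cd$, and gives $\|U\|_2\lesssim M\jb t^{-1/4}$. The equation $(\partial_t+\nu p)(\zeta_2-u)=\theta_x/v-\nu pu$ and \eqref{en} give the same bound for $\|\zeta_2\|_2$. By \eqref{en}--\eqref{Th} it then holds for $\|\Theta\|_2$ and $\|\Theta_x\|_*$, and by \eqref{GN} for $\|\Theta\|_\infty$. Thus \eqref{N} yields
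\begin{equation}\label{N1}
\|N\|_1\lesssim M\jb t^{-1/2},\qquad\|N_x\|_1\lesssim\jb t^{-1/4}\|\Theta_x\|_*.
\end{equation}

\emph{Step 4: linear estimates.} For $\Xi\ge1$, let $g^\flat$ have Fourier transform $\chi(\xi/\Xi)\hat g$, and let $g^\sharp=g-g^\flat$. Let $\mathcal X$ be $L^1$ or $L^1+L^2$, let $0\le\alpha\le2$, and put $[g]=\sup_{0\le t\le T}\jb t^\alpha\|g(t)\|_{\mathcal X}$. We claim that for a large fixed $\Xi$, uniformly in $T$,
\begin{equation}\label{high}
[U^\sharp]+[U_x^\sharp]+\sup_{0\le t\le T}\jb t^\alpha\|(u_x,\vartheta_x)^\sharp\|_2\lesssim M+[N_x].
\end{equation}
As in the effective velocity method (see \cite{Danchin}), we rewrite \eqref{lin} as
\begin{gather*}
u_t-u_{xx}=v_x-\vartheta_x+N_{2,x},\qquad\cc\vartheta_t-\kappa\vartheta_{xx}=-u_x+\cc N_{3,x},\\
(\partial_t+1)(v_x-u)=\vartheta_x-u-N_{2,x}.
\end{gather*}
With constants independent of $\Xi$, Bernstein's inequalities give
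\[
\|g^\sharp\|_{\mathcal X}\lesssim\|g_x^\sharp\|_{\mathcal X},\qquad\|\partial_x^je^{t\partial_x^2}g^\sharp\|_{\mathcal X}\lesssim t^{-j/2}e^{-c\Xi^2t}\|g^\sharp\|_{\mathcal X},\quad j=0,1.
\]
By Duhamel's formula,
\[
[(u_x,\vartheta_x)^\sharp]\lesssim M+\Xi^{-1}([U_x^\sharp]+[N_x]),\qquad[v_x^\sharp]\lesssim M+[(u_x,\vartheta_x)^\sharp]+[N_x].
\]
For $\Xi$ large this bounds the first two terms of \eqref{high}. The third is then bounded using $d(0)\lesssim M$ and $\|\partial_xe^{t\partial_x^2}g^\sharp\|_2\lesssim t^{-3/4}e^{-ct}\|g^\sharp\|_{\mathcal X}$.

For the low frequencies,
\begin{equation}\label{duh}
U^\flat(t)=G(t)*U(0)+\int_0^tG(t-s)*N_x(s)ds,\qquad\hat G=\chi(\xi/\Xi)e^{-t(i\xi\bA+\xi^2\bB)}.
\end{equation}
We recall the proof of the classical bound (cf.\ \cite{LiuZeng})
\begin{equation}\label{G}
\|\partial_x^jG(t)\|_r\lesssim\jb t^{-\frac12(j+1-\frac1r)},\qquad j\le2,\quad1\le r\le\infty.
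\end{equation}
For $\xi\ne0$, the eigenvalues of $i\xi\bA+\xi^2\bB$ have positive real part, by symmetry and because $\ker\bB$ contains no eigenvector of $\bA$. So $\hat G$ and $\partial_\xi\hat G$ decay exponentially in $t$ away from $\xi=0$. Near $\xi=0$, perturbation of the simple eigenvalues of $\bA$ gives
\[
\hat G=\sum_le^{-i\lambda_l\xi t-z_l(\xi)\xi^2t}\,\Pi_l(\xi),
\]
with $z_l,\Pi_l$ analytic and $z_l(0)=\mu_l>0$. Integration in $\xi$ proves \eqref{G} for $r=\infty$. For $r=1$, translate the $l$-th term by $\lambda_lt$ and use $\|g\|_1^2\lesssim\|\hat g\|_2\|\partial_\xi\hat g\|_2$. The other cases follow by interpolation.

\emph{Step 5: sharp rates.} Let $Y=\sup_{0\le t\le T}\jb t^{3/4}d(t)$. By \eqref{Th} and \eqref{N1}, $\|N_x\|_1\lesssim(M+Y)\jb t^{-1}$ on $[0,T]$. Split the integral in \eqref{duh} at $(1-\eta)t$, where $0<\eta\le\frac12$. In the first part, move the derivative from $N$ to $G$. By \eqref{G},
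\[
\|U_x^\flat\|_2\le(C_\eta M+C\eta^{1/4}Y)\jb t^{-3/4}.
\]
By \eqref{high}, the high frequencies contribute $O((M+Y)\jb t^{-1})$ to $d$. We use these bounds for $t\ge1/\eta$, and $d\lesssim M$ for $t\le1/\eta$. This gives $Y\le C_\eta M+C\eta^{1/4}Y$, so $Y\lesssim M$ for a small fixed $\eta$.

Therefore $\|\Theta_x\|_*\lesssim M\jb t^{-3/4}$, and $\|\Theta\|_\infty\lesssim M\jb t^{-1/2}$ by \eqref{GN}. Hence
\[
\|N\|_1\lesssim M\jb t^{-1/2},\qquad\|N_x\|_1\lesssim M\jb t^{-1},\qquad\|N_x\|_*\lesssim M\jb t^{-5/4}.
\]
Insert these in \eqref{duh}, splitting at $t/2$ when estimating $U_x^\flat$, and in \eqref{high}. We obtain
\begin{gather*}
\|U^\flat\|_1+\jb t^{1/2}\|U_x^\flat\|_1+\jb t\|U_x^\flat\|_\infty\lesssim M,\\
\jb t\|(U,U_x)^\sharp\|_1+\jb t^{5/4}\|(u_x,\vartheta_x)^\sharp\|_2\lesssim M.
\end{gather*}
Finally, \eqref{z2} and \eqref{sm} give $\|\zeta_2\|_2\lesssim M\jb t^{-3/4}$. By \eqref{Th}, $(u_{xx},\vartheta_{xx})^\sharp=g_1+g_2$ with $\|g_1\|_1\lesssim Me^{-ct}$ and $\|g_2\|_2\lesssim M\jb t^{-3/4}$. So \eqref{GN} gives $\|(u_x,\vartheta_x)^\sharp\|_\infty\lesssim M\jb t^{-1}$, which finishes the proof.
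\end{proof}

\section{Well-posedness for the isentropic system}\label{sec3}
We first prove the estimates for smooth data.

\begin{theorem}\label{smooth1}
Let the data in Theorem \ref{thm1} satisfy $(v_0-1,u_0)\in C_c^\infty$. Then the smooth solution is global, $\|\log v\|_\infty\lesssim1$, and \eqref{est1} holds.
\end{theorem}
\begin{proof}
Write $M=M_1$. All times below lie in the interval of existence. With $a=1/v$,
\begin{equation}\label{ufor}
u(t)=P(t,0)u_0-\int_0^tP(t,s)\pi_x(s)ds.
\end{equation}
Let $y=\|\zeta\|_1$, so that $\|\log v\|_\infty\le y$. Since $P$ contracts $L^1$, \eqref{ufor} and \eqref{zeta} give
\begin{equation}\label{uL1}
\|u(t)\|_1+y(t)\lesssim M+\int_0^t\|\pi_x\|_1.
\end{equation}
Here $\|\pi_x\|_1\le e^{\nu y}y$. By continuity there is $T_0=T_0(L)\in(0,1]$ such that $\|u\|_1+y+\|\pi_x\|_1\lesssim M$ for $t\le T_0$.

For these times, \eqref{aron} and \eqref{ufor} give $\|u\|_2\lesssim Mt^{-1/4}$ and $\|u\|_\infty\lesssim Mt^{-1/2}$. The energy identity $\frac12\frac d{dt}\|u\|_2^2+\int u_x^2/v=-\int u\pi_x$ then yields
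\[
\int_{t/2}^t\|u_x\|_2^2\lesssim M^2t^{-1/2}.
\]
Summing over dyadic intervals, we get $\|v-1\|_2\lesssim M+\int_0^t\|u_x\|_2\lesssim M$. Lemma \ref{flux} with $h=t/4$ now gives $\|u_x(t)\|_\infty\lesssim M/t$.

Thus Lemma \ref{heat} applies on $[t/2,t]$. Combined with the $L^1$ contraction before time $t/2$, it gives $\|\partial_xP(t,s)g\|_1\lesssim(t-s)^{-1/2}\|g\|_1$ for all $0\le s<t$. By \eqref{ufor}, $\|u_x\|_1\lesssim Mt^{-1/2}$, and then $\|v-1\|_1\lesssim M$. So the solution extends past $T_0$, and \eqref{est1} holds on $(0,T_0]$.

We have $\mathcal H(T_0/4)\lesssim1$, so Lemma \ref{vol} bounds $\log v$ at all later times. Then \eqref{ent} and Lemma \ref{flux} with $h=T_0/8$ give $\|(u,u_x)\|_\infty\lesssim1$ for $t\ge T_0/2$. By \eqref{cont} the solution is global. Lemma \ref{long}, with time origin $T_0$ and $h=T_0/2$, gives \eqref{est1} for $t\ge T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
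\emph{Existence.} Replace each component $g$ of $(v_0-1,u_0)$ by
\begin{equation}\label{app}
g^n=\chi(\cdot/n)\,\big(nk(n\cdot)*g\big).
\end{equation}
The new data have size at most $CM_1$ and satisfy $v_0^n\ge1/L$. By Theorem \ref{smooth1}, the solutions obey \eqref{est1} uniformly in $n$, and the equations bound their time derivatives in $W^{-1,1}$ away from $t=0$. So a subsequence converges in $C([\delta,T];L^1_{loc})$ for all $0<\delta<T$, and $u_x^n$ converges weakly-$*$ in $L^\infty((\delta,T)\times\R)$. The bounds pass to the limit by lower semicontinuity. Near $t=0$, the fluxes $u^n$ and $\sigma^n$ are $O(t^{-1/2})$ in $L^1$. Hence the limit is a weak solution with the prescribed data. By \eqref{est1}, it belongs to the uniqueness class.

\emph{Uniqueness.} We integrate the equations in time, in the spirit of \cite{ZA}. For a solution in the stated class, $v=v_0+\int_0^tu_x$, so $(\log v)_t=u_x/v$ almost everywhere. Therefore
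\[
u=u_0+\partial_x\Big(\log v-\log v_0-\int_0^t\pi\Big).
\]
Denote differences between two solutions by a bar. The function $X=\int_0^t\bar u$ satisfies $X_x=\bar v\in L^\infty(0,T;L^2)$. Testing the equation of $\bar u$ with $X$ gives
\[
\frac12\|X(t)\|_2^2+\int_0^t\!\!\int\bar v\,\overline{\log v}=\int_0^t\!\!\int\bar v(s)\int_0^s\bar\pi.
\]
It follows that $\int_0^t\|\bar v\|_2^2\le C_T(\int_0^t\|\bar v\|_2)^2$ for $t\le T$. By the Cauchy--Schwarz inequality, $\bar v$ vanishes on successive intervals of length $1/(2C_T)$. Then $\bar u=0$ as well.
\end{proof}

\section{Well-posedness for the full system}\label{sec4}
We begin with a local estimate. It involves only norms that \eqref{ent} and Lemma \ref{vol} control, so it can be restarted at any time. Let $P$ and $\tilde P$ be the solution operators for $a=1/v$ and $a=\kappa/(\cc v)$. We write
\[
\theta-1=\theta_L+\theta_N,\qquad\theta_L=\tilde P(t,0)(\theta_0-1),\qquad\theta_N=\frac1\cc\int_0^t\tilde P(t,s)f(s)ds.
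\]

\begin{lemma}\label{local}
Consider a maximal smooth solution with
\[
\|\log v_0\|_\infty+\|(v_0-1,u_0)\|_2+\|\theta_0-1\|_{H^{-1}}\le M.
\]
It exists beyond a time $T_0=T_0(L)\in(0,1]$, and for $0<t\le T_0$,
\begin{gather}
\|\log v\|_\infty+\|(v-1,u)\|_2+\|(u_x,\sigma,\theta-1)\|_{L^2_{T_0,x}}+t^{\frac12}\|(u_x,\sigma)\|_2\lesssim M,\label{lo1}\\
t^{\frac34}\|(u_x,\theta-1)\|_\infty+t\|\theta_x\|_2+t^{\frac54}\|\partial_x\theta_L\|_\infty+t\|\partial_x\theta_N\|_\infty\lesssim M.\label{lo2}
\end{gather}
If $\theta_0\ge0$, then $\theta\ge c(L,\delta)>0$ for $0<\delta\le t\le T_0$.
\end{lemma}
\begin{proof}
Let $T\le1$ be a time of existence with $\int_0^T\|u_x/v\|_\infty\le1$. Then $\|\log v\|_\infty\le L+1$ on $[0,T]$, and Lemma \ref{heat} applies to $P$ and $\tilde P$. Put $\Lambda=\|(u_x,v-1,\theta-1)\|_{L^2_{T,x}}$. Since $\int_0^T\|f\|_*\lesssim\Lambda+\Lambda^2$, \eqref{P1} and Minkowski's inequality give
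\[
\|\theta-1\|_{L^2_{T,x}}\lesssim M+T^{1/4}(\Lambda+\Lambda^2).
\]
Moreover $\|v-1\|_2\le M+T^{1/2}\Lambda$, and the energy estimate gives $\|u\|_2+\|u_x\|_{L^2_{T,x}}\lesssim M+\|\pi\|_{L^2_{T,x}}$. Altogether $\Lambda\lesssim M+T^{1/4}(\Lambda+\Lambda^2)$. By continuity in $T$, we get $\Lambda\lesssim M$ provided $T$ is below a threshold depending on $L$.

We next use \eqref{fl1} with $h=t/2$ and sum over dyadic times:
\[
t^{1/2}\|(u_x,\sigma)(t)\|_2\lesssim M,\qquad\int_0^T\|(\sigma,\theta-1)\|_\infty\lesssim MT^{1/4}.
\]
Recall that $(\log v)_t=u_x/v=\sigma+\pi$ and $|\pi|\lesssim|\theta-1|+|\log v|$. Gronwall's inequality gives $\|\log v\|_\infty\lesssim M$ and $\int_0^T\|u_x/v\|_\infty\lesssim MT^{1/4}$. Choose $T_0(L)$ so that this integral is at most $\frac12$ for $T\le T_0$. Then the assumption on $T$ holds at every time of existence up to $T_0$, and \eqref{lo1} follows.

By \eqref{P1},
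\[
t^{3/4}\|\theta_L\|_\infty+t\|\partial_x\theta_L\|_2+t^{5/4}\|\partial_x\theta_L\|_\infty\lesssim M.
\]
By \eqref{lo1}, $\int_0^t\|f\|_*+t\|f(t)\|_*\lesssim M$. Splitting the integral for $\theta_N$ at $t/2$, we get $t^{1/2}\|\theta_N\|_\infty+t^{3/4}\|\partial_x\theta_N\|_2\lesssim M$. Now \eqref{fl2} gives $\|(\sigma,u_x)\|_\infty\lesssim Mt^{-3/4}$. Hence $\|f\|_2\lesssim Mt^{-5/4}$, and the same splitting gives $t\|\partial_x\theta_N\|_\infty\lesssim M$. This proves \eqref{lo2}. By \eqref{cont}, the solution exists beyond $T_0$.

Suppose $\theta_0\ge0$. Since $f\ge-\theta u_x/v$, comparison gives $\theta\ge e^{-1/\cc}\tilde P(t,0)\theta_0$. For $\varphi=\chi((\cdot-x)/\ell)$ with $\ell=\ell(L)$ large,
\[
\int\theta_0\varphi\ge\int\varphi-L\|\varphi\|_{H^1}\ge1.
\]
The lower bound in \eqref{aron} completes the proof.
\end{proof}

\begin{theorem}\label{smooth2}
Let the data in Theorem \ref{thm2} satisfy $(v_0-1,u_0,\theta_0-1)\in C_c^\infty$, with either $\theta_0\ge0$ or $M_2$ small. Then the smooth solution is global, $\|\log v\|_\infty\lesssim1$, and \eqref{est1}--\eqref{est3} hold with $M_2$.
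\end{theorem}
\begin{proof}
Lemma \ref{local} applies with $M=CM_2$. Let $t\le T_0$. Taking $r=\sqrt t$ in the definition of $\mathcal B_\gamma$ and using \eqref{P1}, we obtain
\[
\|\theta_L\|_1+t^{1/2}\|\partial_x\theta_L\|_1+t\|\partial_x\theta_L\|_\infty\lesssim Mt^{\gamma-1/2}.
\]
By \eqref{lo1}, $\int_0^t\|\sigma u_x\|_1+t\|\sigma u_x(t)\|_1\lesssim M$. Formulas \eqref{ufor} and \eqref{uL1} remain valid for \eqref{full}. With $b=\|\pi_x\|_1$ we therefore have
\begin{gather*}
\|(u,v_x)\|_1\lesssim M+\int_0^tb,\qquad\|u_x\|_1\lesssim Mt^{-1/2}+\int_0^t(t-s)^{-1/2}b(s)ds,\\
\|\theta_x\|_1\lesssim Mt^{\gamma-1}+\int_0^t(t-s)^{-1/2}\|u_x(s)\|_1ds\lesssim Mt^{\gamma-1}+\int_0^tb.
\end{gather*}
On the other hand, $b\lesssim\|\theta_x\|_1+t^{-3/4}\|v_x\|_1$ by \eqref{zeta} and \eqref{lo2}. Gronwall's inequality gives $\int_0^tb+tb(t)\lesssim M$. Hence $\|u_x\|_1\lesssim Mt^{-1/2}$ and $\|(v-1,\theta_N)\|_1\lesssim M$. Together with Lemma \ref{local}, this proves all the estimates on $(0,T_0]$.

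On $[T_0/2,T_0]$ we have $\theta\sim1$. The lower bound comes from Lemma \ref{local} if $\theta_0\ge0$. If instead $M_2$ is small, we may take $L=2$, and it comes from \eqref{lo2}. Thus $\mathcal H(T_0/2)\lesssim1$. At every later time of existence, $\theta>0$, and \eqref{ent} and Lemma \ref{vol} give
\[
\|\log v\|_\infty+\|(v-1,u)\|_2+\|\theta-1\|_*\lesssim1.
\]
Since $L^1+L^2\subset H^{-1}$, Lemma \ref{local} can be started at any such time, with a common lifespan $T_1\sim1$. For $t\ge T_0$ we start it at $t-\min(T_1,T_0/2)$ and find
\[
\|(\log v,\log\theta,u,u_x,\theta_x)(t)\|_\infty\lesssim1.
\]
So the solution is global. Lemma \ref{long}, with time origin $T_0$ and $h=T_0/2$, gives \eqref{est1} and \eqref{est2} for $t\ge T_0$. These imply the part of \eqref{est3} on $[T_0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Existence.} Approximate $(v_0-1,u_0,\theta_0-1)$ as in \eqref{app}. This preserves $\theta_0\ge0$, multiplies $M_2$ by at most a constant, and gives $u_0^n\to u_0$ in $L^2$. Theorem \ref{smooth2} and the compactness argument of Section \ref{sec3} produce a limit that satisfies all the bounds. We pass to the limit in the first two equations and in
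\[
(\cc\theta+u^2/2)_t=(q+(\sigma-1)u)_x.
\]
This is possible because the fluxes are linear in $(u_x,\theta_x)$ and are $O(t^{\gamma-1}+t^{-3/4})$ in $L^1$ near $t=0$. The limit has $u\in L^2(0,T;H^1)$ and $u_t\in L^2(0,T;H^{-1})$. Hence $u\in C([0,T];L^2)$, and $(u^2/2)_t=(\sigma u)_x-\sigma u_x$ with initial value $u_0^2/2$. Subtraction gives the temperature equation with initial value $\theta_0$.

\emph{Uniqueness.} Take two solutions, indexed by $1$ and $2$, and denote differences by a bar. Constants may now depend on their bounds. For $T\le1$ put
\[
X=\sup_{t\le T}t^{-1/4}\|\bar v(t)\|_{L^2\cap L^\infty},\qquad Y=\|\bar\theta\|_{L^2_{T,x}}+\sup_{t\le T}t^{-1/4}\int_0^t\|\bar\theta\|_\infty.
\]
Both are finite by \eqref{est3}. We have $|\bar\pi|\lesssim|\bar\theta|+|\theta_2||\bar v|$ and $\bar\sigma=\bar u_x/v_1+\overline{(1/v)}\,u_{2,x}-\bar\pi$. So \eqref{est3} and the energy estimate for $\bar u_t=\bar\sigma_x$ give, for $t\le T$,
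\[
t^{-1/4}\int_0^t\|\bar\pi\|_\infty+\|\bar u(t)\|_2+\|(\bar u_x,\bar\sigma)\|_{L^2_{T,x}}\lesssim Y+T^{1/4}X.
\]
Now $\bar v=\int_0^t\bar u_x$, $\overline{\log v}=\int_0^t(\bar\sigma+\bar\pi)$ and $\partial_x\int_0^t\bar\sigma=\bar u$. Applying \eqref{GN} to $\int_0^t\bar\sigma$, we obtain $X\lesssim Y+T^{1/4}X$. For small $T$ it follows that $X\lesssim Y$ and $\int_0^T\|\bar f\|_*\lesssim Y$.

Let $\tilde P$ correspond to $v_1$. We claim that
\[
\cc\bar\theta(t)=\int_0^t\tilde P(t,s)(F_x+\bar f)(s)ds,\qquad F=\kappa\overline{(1/v)}\,\theta_{2,x}.
\]
Duhamel's formula holds from any time $\delta>0$, since $\bar\theta\in L^2(\delta,T;H^1)$. Moreover $\cc\bar\theta(\delta)=\partial_x\int_0^\delta\bar q+\int_0^\delta\bar f$, and $\bar q\in L^1((0,T)\times\R)$ by \eqref{est2}. So \eqref{P1} gives $\tilde P(t,\delta)\bar\theta(\delta)\to0$ as $\delta\to0$, which proves the claim.

By \eqref{est3}, $\|F(s)\|_2\lesssim Xs^{-3/4}$. Its contribution to $\bar\theta(t)$ is thus $O(Xt^{-1/4})$ in $L^2$ and $O(Xt^{-1/2})$ in $L^\infty$. By \eqref{P1} and Minkowski's inequality, $\bar f$ contributes $O(T^{1/4}\int_0^T\|\bar f\|_*)$ to $Y$. Hence
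\[
Y\lesssim T^{1/4}(X+Y)\lesssim T^{1/4}Y,
\]
and the solutions agree for a short time. They are weakly continuous in $t$, and the argument can be repeated from any time at which they agree. So they agree for all times.
\end{proof}

\begin{remark}\label{sharp}
\upshape The large-time rates are attained whenever the conserved vector $\mathbf m=\int U(t,x)dx$ of \eqref{lin} is nonzero. Indeed, for $t\ge1$ our estimates give $\hat U_t+i\xi\bA\hat U=O(\xi^2+|\xi|t^{-1/2})$. Hence, as $t\to\infty$,
\[
\hat U(t,\xi)=e^{-it\xi\bA}\mathbf m+O(\delta)+o(1)\qquad\text{for }|\xi|\le\delta t^{-1/2},\quad0<\delta\le1.
\]
The speeds $\lambda_j$ are distinct, so the corresponding waves are asymptotically orthogonal in $L^2$ of this interval. No eigenvector of $\bA$ lies in $\ker\bB$. For a small fixed $\delta$, Plancherel's theorem therefore shows that $g=(u,\vartheta)$ satisfies $\|g(t)\|_2\ge c_0t^{-1/4}$ for large $t$, with $c_0>0$ depending on the solution. Since $\|g\|_1\lesssim1$, the inequalities $\|g\|_2^2\le\|g\|_1\|g\|_{BV}$ and $\|g\|_2^4\lesssim\|g\|_1^3\|g_x\|_\infty$ bound $\sqrt t\,\|g\|_{BV}$ and $t\|g_x\|_\infty$ from below.
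\end{remark}

\end{document}
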